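\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\AMZL}{\operatorname{AM}_{\rm Z}}
\newcommand{\AMZA}{\operatorname{AM}_{\rm ZA}}
\newcommand{\ASS}{\operatorname{ass}}
\newcommand{\cp}{\operatorname{cp}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Conj}{\operatorname{Conj}}
\newcommand{\DZ}{\Delta_{\rm Z}}
\newcommand{\Cplx}{\mathbb C}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{oldthm}{Theorem}
\renewcommand{\theoldthm}{\Alph{oldthm}}
\theoremstyle{definition}
\newtheorem{qn}{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{A short proof of the gap theorem for the\\
ZL-amenability constant of a finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Choi \cite{Choi} proved that every finite non-abelian group has
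ZL-amenability constant at least $7/4$, by passing to a just non-abelian
quotient and treating three kinds of quotient separately.

We give a short proof with no reduction and no cases. For a group of order $n$
with $k$ conjugacy classes, Schur orthogonality shows that the constant is at
least $3-2k/n$, and the class equation gives $k/n\leq 5/8$ when the group is
non-abelian. The same argument yields the sharp bound $7/4$ for the central
Fourier algebra.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a finite group, and let $p_1,\dots,p_k$ be the minimal idempotents
of the centre of $\Cplx G$, so that $k$ is the number of conjugacy classes
of~$G$. The \emph{ZL-amenability constant} $\AMZL(G)$ is the $\ell^1$-norm of
\[
\DZ(G)=\sum_{i=1}^k p_i\otimes p_i\in\Cplx(G\times G).
\]
It equals $1$ when $G$ is abelian. Azimifard, Samei and Spronk \cite{AzSaSp}
showed that it is bounded away from $1$ on non-abelian groups, using a theorem
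of Rider \cite{Rider} on central idempotents. Alaghmandan, Choi and Samei
\cite{ACS} then computed it for groups with two character degrees, and found
the value $7/4$ for the dihedral group of order~$8$. Choi showed that no
non-abelian group has a smaller value.

\begin{oldthm}[Choi, {\cite[Theorem 1.2]{Choi}}]\label{t:choi}
Every finite non-abelian group $G$ satisfies $\AMZL(G)\geq 7/4$.
\end{oldthm}

The proof in \cite{Choi}, which is the only one we know of, first shows that
$\AMZL$ does not increase on passing to quotients. This reduces the problem to
just non-abelian groups. Those with non-trivial centre, and those with trivial
centre and a class of size $2$, each need a structure theorem followed by the
formula of \cite{ACS}. The remaining groups are handled by estimating a
minorant $\ASS(G)$ that comes from \cite{AzSaSp}.

Our aim is to prove Theorem~\ref{t:choi} directly, by comparing $\AMZL(G)$
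with the \emph{commuting probability} $\cp(G)=k/|G|$.

\begin{thm}\label{t:main}
For every finite group $G$,
\[
\AMZL(G)\;\geq\;2\ASS(G)-1\;\geq\;3-2\cp(G).
\]
\end{thm}

A classical counting argument gives $\cp(G)\leq 5/8$ for non-abelian $G$, and
Theorem~\ref{t:choi} follows because $3-2\cdot\frac58=\frac74$.

\begin{rem}
The minorant alone cannot give Theorem~\ref{t:choi}, since it equals $11/8$
for the dihedral group of order~$8$. It is obtained by discarding the
off-diagonal entries of a matrix whose $\ell^1$-norm is $\AMZL(G)$. We keep
those entries. They are hard to estimate one at a time, but their sum is known
exactly, and this doubles the gap from $3/8$ to $3/4$.
\end{rem}

\subsection*{Structure and style of the paper}

Section~\ref{s:prelim} fixes notation and proves the $5/8$ bound.
Section~\ref{s:proof} proves the two inequalities of Theorem~\ref{t:main} and
completes the proof of Theorem~\ref{t:choi}. These sections assume only
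character theory up to the orthogonality relations, and use no result from
\cite{ACS}, \cite{AzSaSp} or \cite{Choi}.

The remaining sections contain by-products. Section~\ref{s:ZA} treats the
central Fourier algebra, for which the sharp gap was left open in \cite{Saw}.
Section~\ref{s:small} finds all groups with $\AMZL(G)\leq2$, and
Section~\ref{s:closing} lists two questions.

\section{Preliminaries}\label{s:prelim}

\subsection{Notation and terminology}

Throughout, $G$ is a group of order $n$ with $k$ conjugacy classes, identity
$e$, centre $Z(G)$ and derived subgroup $[G,G]$. The letters $C,D$ range over
the set $\Conj(G)$ of conjugacy classes, and $\phi,\psi$ range over the set
$\Irr(G)$ of irreducible complex characters. The row and column orthogonality
relations \cite[Chapter~2]{Isaacs} are, respectively,
\begin{equation}\label{eq:orth}
\sum_C |C|\,\phi(C)\overline{\psi(C)}=n\,\delta_{\phi,\psi},
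\qquad
|C|\sum_\phi \phi(C)\overline{\phi(D)}=n\,\delta_{C,D}.
\end{equation}
In particular $\sum_\phi\phi(e)^2=n$.

\subsection{An explicit formula and a minorant}

The idempotents $p_i$, viewed as functions on $G$, are the functions
$n^{-1}\phi(e)\phi$. So the coefficient of $\DZ(G)$ at $(x,y^{-1})$ is
$n^{-2}\sum_\phi\phi(e)^2\phi(x)\overline{\phi(y)}$. Grouping $x$ and $y$ into
conjugacy classes gives the formula of \cite[Theorem~1.8]{AzSaSp}:
\begin{equation}\label{eq:M}
\AMZL(G)=\sum_{C,D}|M_{C,D}|,
\quad\text{where}\quad
M_{C,D}=\frac{|C|\,|D|}{n^2}\sum_\phi\phi(e)^2\phi(C)\overline{\phi(D)}.
\end{equation}
The minorant is defined to be the trace of $M$:
\begin{equation}\label{eq:ass}
\ASS(G)=\sum_C M_{C,C}
=\frac1{n^2}\sum_{\phi,C}\phi(e)^2\,|C|^2\,|\phi(C)|^2.
\end{equation}

\subsection{The commuting probability}

\begin{lem}[See Gustafson, \cite{Gus}]\label{l:58}
If $G$ is non-abelian then $\cp(G)\leq5/8$, with equality if and only if
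$|G:Z(G)|=4$.
\end{lem}

\begin{proof}
The centralizer of a non-central element lies strictly between $Z(G)$ and $G$,
so $|Z(G)|\leq n/4$. Non-central classes have at least two elements, so
\[
k\leq |Z(G)|+\frac{n-|Z(G)|}{2}\leq\frac{5n}{8}.
\]
Equality forces $|G:Z(G)|=4$. Conversely, if $|G:Z(G)|=4$ then each of these
centralizers has index $2$, and both inequalities are equalities.
\end{proof}

\section{Bounds on $\AMZL$ and $\ASS$ for all finite groups}\label{s:proof}

\begin{lem}\label{l:double}
$\AMZL(G)\geq2\ASS(G)-1$.
\end{lem}

\begin{proof}
By row orthogonality, $\sum_C|C|\phi(C)$ equals $n$ if $\phi$ is the trivial
character and $0$ otherwise. Hence
\[
\sum_{C,D}M_{C,D}
=\frac1{n^2}\sum_\phi\phi(e)^2\,\Bigl|\sum_C|C|\,\phi(C)\Bigr|^2=1.
\]
The off-diagonal entries of $M$ therefore sum to $1-\ASS(G)$, so their
absolute values sum to at least $\ASS(G)-1$. The diagonal entries are
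non-negative and contribute a further $\ASS(G)$ to \eqref{eq:M}.
\end{proof}

\begin{lem}\label{l:cp}
$\ASS(G)\geq2-\cp(G)$.
\end{lem}

\begin{proof}
Put $A_{\phi,C}=n^{-1}|C|\,|\phi(C)|^2\geq0$. By \eqref{eq:orth}, each row and
each column of $A$ sums to~$1$. Since $\phi(e)\geq1$ and $|C|\geq1$,
\begin{equation}\label{eq:key}
\begin{aligned}
0&\leq\sum_{\phi,C}\bigl(\phi(e)^2-1\bigr)\bigl(|C|-1\bigr)A_{\phi,C}\\
 &=\sum_{\phi,C}\phi(e)^2|C|A_{\phi,C}-\sum_\phi\phi(e)^2-\sum_C|C|+\sum_C1\\
 &=n\ASS(G)-n-n+k.
\end{aligned}
\end{equation}
Now divide by $n$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:main} and~\ref{t:choi}]
Theorem~\ref{t:main} is the combination of Lemmas~\ref{l:double}
and~\ref{l:cp}. If $G$ is non-abelian, Lemma~\ref{l:58} then gives
$\AMZL(G)\geq3-2\cdot\frac58=\frac74$.
\end{proof}

\begin{rem}[Sources of the ideas]
The diagonal and off-diagonal parts of \eqref{eq:M} are computed separately in
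the proof of \cite[Theorem~2.4]{ACS}, for groups with two character degrees.
The values found there give equality in Lemma~\ref{l:double}. The matrix $A$
is taken from \cite[Section~3]{Choi}, and its entries are the squared moduli of
those of a unitary matrix used in \cite{AzSaSp}. Choi uses it to estimate
$\ASS(G)$ through the class sizes \cite[Proposition~3.3]{Choi}, and separately
through the character degrees \cite[Proposition~5.1]{Choi}. The product in
\eqref{eq:key} uses both at once.
\end{rem}

\section{A lower bound for the central Fourier algebra}\label{s:ZA}

The central Fourier algebra of $G$ is the algebra of class functions, with the
pointwise product and the norm of the Fourier algebra. Alaghmandan and Spronk
\cite{AS} (see also \cite[Section~1.3]{Saw}) showed that its amenability
constant is
\[
\AMZA(G)=\sum_{\phi,\psi}|N_{\phi,\psi}|,
\quad\text{where}\quad
N_{\phi,\psi}=\frac{\phi(e)\psi(e)}{n^2}\sum_C|C|^2\phi(C)\overline{\psi(C)}.
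\]
They also proved that $\AMZA(G)\geq2/\sqrt3$ for non-abelian $G$. Sawatzky
\cite{Saw} suggested that the sharp bound is $7/4$, the value for the dihedral
group of order~$8$. He proved this bound for groups satisfying
$\AMZA(G/K)\leq\AMZA(G)$ for every normal subgroup $K$, and found a group of
order $192$ which fails that condition. Our argument takes no quotients, so it
does not need the condition.

\begin{thm}\label{t:ZA}
Every finite group $G$ satisfies $\AMZA(G)\geq3-2\cp(G)$. In particular,
$\AMZA(G)\geq7/4$ if $G$ is non-abelian.
\end{thm}

\begin{proof}
The diagonal entries of $N$ are non-negative and sum to $\ASS(G)$, by
\eqref{eq:ass}. By column orthogonality,
\[
\sum_{\phi,\psi}N_{\phi,\psi}
=\frac1{n^2}\sum_C|C|^2\,\Bigl|\sum_\phi\phi(e)\phi(C)\Bigr|^2=1.
\]
As in Lemma~\ref{l:double}, it follows that $\AMZA(G)\geq2\ASS(G)-1$. Now
apply Lemmas~\ref{l:cp} and~\ref{l:58}.
\end{proof}

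\section{Groups with small ZL-amenability constant}\label{s:small}

By \eqref{eq:key}, equality holds in Lemma~\ref{l:cp} if and only if
\begin{equation}\label{eq:vanish}
\text{every non-linear $\phi\in\Irr(G)$ vanishes outside $Z(G)$.}
\end{equation}
Schur's lemma gives $|\phi|=\phi(e)$ on $Z(G)$. So when \eqref{eq:vanish}
holds, row orthogonality shows that $\phi(e)^2=|G:Z(G)|$ for every
non-linear~$\phi$.

In the next proof, the first half is a special case of the calculation in
\cite[Theorem~2.4]{ACS}. The second half uses a standard bound on the
commuting probability.

\begin{thm}\label{t:small}
If $|[G,G]|\leq2$ then $\AMZL(G)=2-|G:Z(G)|^{-1}$. Otherwise $\AMZL(G)>2$.
\end{thm}

\begin{proof}
If $G$ is abelian then $M=n^{-1}I$ by column orthogonality, so $\AMZL(G)=1$.

Suppose that $[G,G]=\{e,z\}$ has order $2$. Then $z$ is central, and it acts as
$-1$ in every non-linear irreducible representation. The class of a
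non-central element $x$ is $\{x,xz\}$. Hence $k=(n+|Z(G)|)/2$, and
$\phi(x)=\phi(xz)=-\phi(x)$ for non-linear $\phi$, so that \eqref{eq:vanish}
holds. For $C\neq D$, column orthogonality now gives
\[
\sum_\phi\phi(e)^2\phi(C)\overline{\phi(D)}
=\bigl(1-|G:Z(G)|\bigr)\sum_{\phi\text{ linear}}\phi(C)\overline{\phi(D)}.
\]
The last sum is $0$ or $n/2$, by column orthogonality in $G/[G,G]$. Thus
$M_{C,D}\leq0$ for $C\neq D$, and equality holds in Lemma~\ref{l:double} as
well as in Lemma~\ref{l:cp}. Therefore $\AMZL(G)=3-2k/n=2-|Z(G)|/n$.

Now suppose that $|[G,G]|\geq3$. Then $G$ has $\ell\leq n/3$ linear
characters, and the other irreducible characters have $\phi(e)^2\geq4$. Hence
\begin{equation}\label{eq:half}
k\leq\ell+\frac{n-\ell}{4}\leq\frac n2,
\end{equation}
and $\AMZL(G)\geq2$ by Theorem~\ref{t:main}. If $\AMZL(G)=2$, then equality
holds in \eqref{eq:half} and in Lemma~\ref{l:cp}. So the non-linear irreducible
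characters have degree $2$ and satisfy \eqref{eq:vanish}, which gives
$|G:Z(G)|=4$. Then $k=5n/8$ by Lemma~\ref{l:58}, contradicting \eqref{eq:half}.
\end{proof}

The last three parts of the next corollary answer questions raised in
\cite[Section~6]{Choi}.

\begin{cor}\
\begin{enumerate}
\item[\rm(i)] $\AMZL(G)=7/4$ if and only if $|G:Z(G)|=4$.
\item[\rm(ii)] The minimum of $\ASS(G)$ over finite non-abelian groups is
$11/8$.
\item[\rm(iii)] If $G$ is not nilpotent then $\AMZL(G)>2$.
\item[\rm(iv)] The set of ZL-amenability constants of finite groups is not
closed.
\end{enumerate}
\end{cor}

\begin{proof}
If $|G:Z(G)|=4$ then $k=5n/8$, so \eqref{eq:half} fails and $|[G,G]|\leq2$.
Both directions of (i) now follow from Theorem~\ref{t:small}.

Lemmas~\ref{l:58} and~\ref{l:cp} give $\ASS(G)\geq11/8$ for non-abelian $G$.
By (i) and Lemma~\ref{l:double}, the dihedral group of order $8$ attains this
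value. This proves (ii).

Part (iii) holds because a derived subgroup of order at most $2$ is central.
For (iv), an extraspecial group of order $2^{2r+1}$ has constant $2-4^{-r}$,
while Theorem~\ref{t:small} shows that no finite group has constant~$2$.
\end{proof}

\section{Questions for future investigation}\label{s:closing}

Equality holds in Lemma~\ref{l:double} exactly when all off-diagonal entries of
$M$ are non-positive. This is so for groups with two character degrees, but
not for all groups. For $G={\rm SL}(2,3)$, the values recorded in \cite{Saw}
give $2\ASS(G)-1\leq\AMZA(G)=39/8<5=\AMZL(G)$.

\begin{qn}
Is there a group-theoretic description of the groups with
$\AMZL(G)=2\ASS(G)-1$?
\end{qn}

The symmetric group $S_3$ has ZL-amenability constant $7/3$ by \cite{ACS},
whereas Theorem~\ref{t:main} gives only the lower bound~$2$.

\begin{qn}
Is $7/3$ the least ZL-amenability constant of a finite non-nilpotent group?
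\end{qn}

\end{document}
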